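\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\dvc}{d_{\mathrm{VC}}}
\newcommand{\dct}{\dvc^{\mathrm{ct}}}
\newcommand{\dpt}{\dvc^{\mathrm{pt}}}
\newcommand{\avc}{\alpha_{\mathrm{VC}}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bsig}{\boldsymbol{\sigma}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\beps}{\boldsymbol{\epsilon}}
\newcommand{\bgam}{\boldsymbol{\gamma}}

\title{On the VC-capacity of neural networks\\ with binary weights and binary inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract: }{\it
We study the VC-dimension $\dvc(N)$ of the perceptron whose $N$ weights and
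inputs all take the values $\pm1$. The best previous lower bound was
$N/2+O(1)$, and it was not known whether $\dvc(N)/N$ converges. We prove that
the limit exists, that it equals $\sup_N\dvc(N)/(N+1)$, and that it is at least
$11/12$. This exceeds the storage capacity $0.83$ for random patterns. The
counting bound $\dvc(N)\leq N$ is attained only for $N=1,3,7$. For the parity
tree with any fixed number $K\geq2$ of hidden units the corresponding limit is
exactly $1$, and for the committee tree the VC-dimension per weight tends to
$1$ when $K$ and $N/K$ are both large.
}

\section{Introduction}
\label{sec:intro}

A classifier that is specified by $N$ bits can realize all classifications of at
most $N$ inputs. The Vapnik--Chervonenkis (VC) dimension \cite{vc} tells us how
close a given architecture comes to this counting bound. The Ising perceptron,
whose weights are $\pm1$, attains the bound if inputs may vanish, since each
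pattern can then read a single weight. If the inputs are $\pm1$ as well, every
pattern couples to every weight with the same strength, and the question is much
harder.

The \emph{typical} behaviour of this network has been studied in detail. Krauth
and M\'ezard \cite{km} predicted that $\alpha_cN$ random patterns with random
labels can be stored, with $\alpha_c\approx0.833$. For Gaussian patterns,
matching bounds were proved under explicit numerical conditions by Ding and Sun
\cite{ds} and by Huang \cite{huang}. A complete proof of $\alpha_c\leq0.847$ is
given in ref.~\cite{at}.

Less is known about the \emph{extreme} behaviour. Mertens \cite{mertens} proved
$\dvc(N)\geq(N+3)/2$ and found $\dvc=3,4,7,7$ for $N=3,5,7,9$ by enumeration.
His data made him doubt that $\dvc(N)/N$ has a limit. Mertens and Engel
\cite{me} raised the bound to $(N+9)/2$ for $N\geq17$ and conjectured that the
limit, should it exist, is larger than $1/2$. They also suggested that
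$\dvc(N)<N$ in general. For the committee tree and the parity tree they gave
lower bounds in terms of $\dvc$, which guarantee $1/4$ and $1/2$ of a pattern
per weight in large trees. We know of no later improvement of these slopes.

In this paper we prove that the VC-capacity $\avc=\lim\dvc(N)/N$ exists and is
at least $11/12$. The main step shows that, with a vanishing fraction of extra
weights, binary patterns can imitate arbitrary \emph{real} patterns on many
small blocks of weights, provided no block needs a majority of positive weights.
One good block then gives a bound for all large $N$, and we construct such a
block with twelve weights. We also determine all $N$ with $\dvc(N)=N$, and we
raise both slopes for the trees to the optimal value $1$. None of the proofs
needs a computer.

Section \ref{sec:basics} fixes the notation, and section \ref{sec:examples}
presents the small systems from which we start. Section \ref{sec:method} shows
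how large shattered sets are built from small blocks. The bounds for the three
architectures are derived in section \ref{sec:bounds} and collected in section
\ref{sec:coda}. Three technical proofs are placed in the appendices.

\section{Basic definitions}
\label{sec:basics}

The \emph{Ising perceptron} with weights $\J\in\{\pm1\}^N$ maps a pattern
$\bxi\in\{\pm1\}^N$ to
\begin{equation}
  \sigma=\sign(\J\cdot\bxi).
\end{equation}
We take $N$ odd, so that the field $\J\cdot\bxi$ never vanishes. Even $N$ with a
threshold $\pm1$ is equivalent to $N+1$ without threshold \cite{me}. A set of
$p$ patterns is \emph{shattered} if each of the $2^p$ output vectors $\bsig$ is
produced by some $\J$, and $\dvc(N)\leq N$ is the largest size of a shattered
set. A shattered set remains shattered if we reverse one pattern, or one entry
in all patterns.

A tree consists of $K$ Ising perceptrons, the hidden units, each with its own
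$n=N/K$ inputs ($n$ odd). The \emph{committee tree} ($K$ odd) returns the
majority of their outputs and the \emph{parity tree} returns the product. Their
VC-dimensions for binary patterns are $\dct(N)\leq N$ and $\dpt(N)\leq N$.

For a set $S$ of sites of a perceptron we write $J(S)=\sum_{i\in S}J_i$. The sum
of all weights is the magnetization $M=M(\J)$. Let $\bxi^S$ be the pattern that
is $+1$ on $S$ and $-1$ elsewhere. Since $\J\cdot\bxi^S=2J(S)-M$, we have
\begin{equation}
  \label{eq:read}
  \sign(\J\cdot\bxi^S)=\sign J(S)\qquad\text{if $M=1$ and $J(S)\neq0$.}
\end{equation}
To enforce $M=1$ we set aside a \emph{reservoir} of sites whose weights are
chosen last. If the other weights add up to $M'$, any reservoir with at least
$|M'|+1$ sites will do. The parity is right because the total number of sites is
odd.

Finally, a \emph{$(p,w)$-module} is a list of $p$ affine functions of $w$ binary
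weights,
\begin{equation}
  F_\mu(\J)=\sum_{i=1}^w b^\mu_iJ_i-\theta_\mu,\qquad\mu=1,\ldots,p,
\end{equation}
with arbitrary \emph{real} coefficients, such that for every
$\bsig\in\{\pm1\}^p$ there is a $\J^*(\bsig)\in\{\pm1\}^w$ with
\begin{equation}
  \label{eq:module}
  \sigma_\mu F_\mu(\J^*(\bsig))>0\quad\text{for all }\mu,
  \qquad M(\J^*(\bsig))\leq0.
\end{equation}
We call $p/w\leq1$ the rate of the module.

\section{Some simple modules}
\label{sec:examples}

The function $F=J_1$ with a spare weight $J_2=-1$ is a $(1,2)$-module. In
essence this is the mechanism of ref.~\cite{mertens}, where half of the weights
are read by way of eq.~(\ref{eq:read}) and the other half form the reservoir.

More generally, take a shattered set of $\dvc(N)$ patterns and reverse entries
until the first pattern is $(1,\ldots,1)$. Its output is $\sign M$. Hence all
output vectors of the other patterns can be realized with $M\leq-1$. We drop the
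first pattern and add a new weight together with the function $F=J_{N+1}$. This
raises the magnetization by at most $1$, so
\begin{equation}
  \label{eq:set_to_module}
  \text{there is a $(\dvc(N),N+1)$-module for every odd $N$.}
\end{equation}

The value $\dvc(7)=7$ thus gives the rate $7/8$. It was found by computer, with
patterns taken from the Hadamard matrix of order $8$ \cite{mertens,me}. We will
need this set, so we verify it by hand. Identify $0,\ldots,7$ with
$\mathbb{Z}_2^3$ through their binary digits and put
$\chi_a(i)=(-1)^{a\cdot i}=\chi_i(a)$. Consider the eight fields
\begin{equation}
  \label{eq:fields}
  h_a(\J)=\sum_{i=1}^7\chi_a(i)J_i,\qquad a=0,\ldots,7,
\end{equation}
where $h_0=M$. The signs of any seven of them define a bijection of
$\{\pm1\}^7$.

Proof: Call a vector of eight signs odd if their product is $-1$. An odd vector
is determined by any seven of its entries, and these are arbitrary. The $16$
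vectors $\pm\chi_b$ have product $+1$ and differ pairwise in at least four
places. Reversing one entry in one of them therefore yields each of the $128$
odd vectors exactly once. Extend $\J$ by an entry $J_0$ to an odd vector and
write it as $J_i=\epsilon\chi_b(i)(1-2\delta_{ic})$ with $\epsilon=\pm1$. Then
\begin{equation}
  h_a+J_0=\epsilon\bigl(8\delta_{ab}-2\chi_a(c)\chi_b(c)\bigr)\in\{\pm2,\pm6\}.
\end{equation}
Removing $J_0$ does not change the sign, so
$\sign h_a=-\epsilon\chi_b(c)\,\chi_c(a)(1-2\delta_{ab})$. This is again an odd
vector, and the map $(\epsilon,b,c)\mapsto(-\epsilon\chi_b(c),c,b)$ of the
parameters is one-to-one. \hfill$\square$

\section{From modules to shattered sets}
\label{sec:method}

In this section we prove that every $(p,w)$-module yields
\begin{equation}
  \label{eq:transfer}
  \dvc(N)\geq\frac pw\,N-O(N^{8/9}),
\end{equation}
even if only weight vectors with $M=1$ are admitted. All implied constants
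depend on the module only.

The conditions on the $F_\mu$ in eq.~(\ref{eq:module}) are finitely many strict
inequalities. After a small perturbation and a rescaling, we may therefore
assume that all $b_i^\mu$ and $\theta_\mu$ are integers. Let $t$ be an integer
larger than all their moduli. We will place many copies of the module side by
side and express their fields as plain sums $J(S)$, which binary patterns can
read by eq.~(\ref{eq:read}).

\subsection{Integer coefficients}

Let $q$ be even. We use $tq^3$ copies $l=(x,y,z)$, where
$x,z\in\{1,\ldots,q\}$ and $y\in\mathbb{Z}_{tq}$. Copy $l$ has weights
$\J^l\in\{\pm1\}^w$, and for a set $T$ of copies we write
$J_i(T)=\sum_{l\in T}J_i^l$.

The \emph{plane} $\Pi(l)$ consists of the $tq^2$ copies with the same $z$ as
$l$. For $j=0,\ldots,t-1$, the \emph{line} $\Lambda_j(l)$ of slope $j$ consists
of the $q$ copies in $\Pi(l)$ with the same value of $y-jx \bmod tq$ as $l$. Two
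lines through $l$ with slopes $j\neq j'$ meet only in $l$. Indeed, a common
point $(x',y',z)$ satisfies $(j-j')(x-x')\equiv0\bmod tq$, and the left side is
smaller than $tq$ in modulus.

For an integer $b$ with $|b|<t$ define
\begin{equation}
  T_b(l)=\begin{cases}
    \bigl(\bigcup_{j<|b|}\Lambda_j(l)\bigr)\setminus\{l\} & b\leq0,\\[1ex]
    \Pi(l)\setminus\bigcup_{j\leq b}\Lambda_j(l) & b>0.
  \end{cases}
\end{equation}
Since the lines overlap only in $l$,
\begin{equation}
  \label{eq:lines}
  J_i(T_b(l))=bJ_i^l+\begin{cases}
    \sum_{j<|b|}J_i(\Lambda_j(l)) & b\leq0,\\[1ex]
    J_i(\Pi(l))-\sum_{j\leq b}J_i(\Lambda_j(l)) & b>0.
  \end{cases}
\end{equation}
The weight $J_i^l$ has acquired the coefficient $b$. The unwanted terms are sums
over complete lines and planes. They are even numbers, and there are only
$O(q^2)$ of them.

\subsection{Cancelling the unwanted sums}

A \emph{$(G,V)$-register} is a set of sites with fixed subsets
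$R_1,\ldots,R_G$ such that, for any even numbers $v_1,\ldots,v_G\in[-V,V]$, its
weights can be chosen to give $J(R_g)=v_g$ for all $g$. Disjoint subsets would
need about $GV$ sites, which is too many. In appendix \ref{sec:register} we show
that
\begin{equation}
  \label{eq:register}
  O(V\sqrt G+G^2)
\end{equation}
sites suffice if the subsets overlap.

For each $i\leq w$, each slope $j$ and each sign $\eta=\pm1$, we provide
separate registers for the $tq^2$ numbers $\eta J_i(\Lambda)$, where $\Lambda$
runs through the lines of slope $j$. With $V=q$ and $G=\lceil q^{2/3}\rceil$
this takes $O(q^{4/3})$ registers of $O(q^{4/3})$ sites each. For each $i$, one
more register with $V=tq^2$ and $G=q$ holds the numbers $-J_i(\Pi)$. It has
$O(q^{5/2})$ sites.

We also give each plane $z$ a sign $s_z$, to be chosen below, and $2t$ threshold
sites. The first $t$ of them carry the weight $s_z$ and the others carry $-s_z$.
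Registers and threshold sites together occupy $O(q^{8/3})$ sites.

For each $\mu\leq p$ and each copy $l=(x,y,z)$, let $S_{\mu,l}$ be the union of
\begin{itemize}
\item site $i$ of all copies in $T_{b_i^\mu}(l)$, for $i=1,\ldots,w$;
\item for every line or plane term that this produces in eq.~(\ref{eq:lines}),
      the register subset that holds the negative of that term;
\item $|\theta_\mu|$ threshold sites of plane $z$, taken from the half that
      makes their sum $-s_z\theta_\mu$.
\end{itemize}
These parts are disjoint, since no register is used twice, and they do not
depend on the weights. Once the registers are set we have
\begin{equation}
  \label{eq:emulate}
  J(S_{\mu,l})=\sum_{i=1}^wb_i^\mu J_i^l-s_z\theta_\mu .
\end{equation}

\subsection{Balancing}

Let an output vector $\bsig^l\in\{\pm1\}^p$ be prescribed for every copy. In
plane $z$ we put
\begin{equation}
  \J^l=s_z\,\J^*(s_z\bsig^l).
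\end{equation}
By eq.~(\ref{eq:emulate}), $J(S_{\mu,l})=s_zF_\mu(\J^*(s_z\bsig^l))$. This is
nonzero and has the sign $\sigma_\mu^l$ for \emph{either} value of $s_z$.

The total magnetization of the copies in plane $z$ lies in $[-wtq^2,0]$ if
$s_z=1$ and in $[0,wtq^2]$ if $s_z=-1$. We go through the planes in order. We
take $s_z=1$ if the magnetization accumulated so far is nonnegative, and
$s_z=-1$ otherwise. Its modulus then never exceeds $wtq^2$. (Balancing a word by
complementing a part of it is an idea of Knuth \cite{knuth}.) A reservoir of
$O(q^{8/3})$ sites now absorbs this remainder and the magnetization of the
registers, so that $M=1$. By eq.~(\ref{eq:read}), the $ptq^3$ patterns
$\bxi^{S_{\mu,l}}$ are shattered.

The construction works for every odd $N\geq wtq^3+Cq^{8/3}$, with a constant
$C$, because surplus sites can join the reservoir. For the largest admissible
even $q$ we have $wtq^3=N-O(N^{8/9})$. This proves eq.~(\ref{eq:transfer}).

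\section{Bounds for the VC-dimension}
\label{sec:bounds}

\subsection{Ising perceptron}

Let $\alpha$ be the supremum of the rates of all modules. Equations
(\ref{eq:transfer}) and (\ref{eq:set_to_module}) give
\[
  \alpha\leq\liminf_{N\to\infty}\frac{\dvc(N)}N
  \leq\limsup_{N\to\infty}\frac{\dvc(N)}N
  \leq\sup_N\frac{\dvc(N)}{N+1}\leq\alpha .
\]
Hence the VC-capacity exists, and
\begin{equation}
  \label{eq:limit}
  \avc=\lim_{N\to\infty}\frac{\dvc(N)}N=\sup_N\frac{\dvc(N)}{N+1}
  =\sup_{\text{modules}}\frac pw .
\end{equation}

The balanced perceptron of ref.~\cite{me}, which is restricted to $M=\pm1$, has
the same capacity $\avc$ for binary and for real patterns. The lower bound holds
because section \ref{sec:method} uses only $M=1$. Conversely, $p$ real patterns
that it shatters give a $(p,N+1)$-module: we add a spare weight $-1$ and remove
vanishing fields, if any, by a small threshold.

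We now construct an $(11,12)$-module. Its weights are $\J\in\{\pm1\}^7$ and
$\W\in\{\pm1\}^5$. Let $\nu(\cdot)$ denote the number of entries $-1$ of a
vector, which is an affine function. We have to realize every output vector with
\begin{equation}
  \label{eq:six}
  \nu(\J)+\nu(\W)\geq6 .
\end{equation}

In the rest of this subsection $a$ runs through $\{1,2,3,5,6,7\}$. By section
\ref{sec:examples}, each vector $\btau$ of six signs equals $(\sign h_a)_a$ for
exactly one $\J^+(\btau)$ with $M>0$ and exactly one $\J^-(\btau)$ with $M<0$.
The latter has $\nu\geq4$. The difficult cases will be those with
$\nu(\J^+(\btau))\leq1$. If $\J^+$ has no negative entry then $h_a=-1$, and if
its only negative entry is at site $c$ then $h_a=-1-2\chi_a(c)$. So these cases
are
\begin{equation}
  \label{eq:difficult}
  \tau_a=-\chi_a(c),\qquad c=0,\ldots,7,
\end{equation}
with $c=0$ corresponding to $\nu(\J^+)=0$.

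For each $c$ we introduce a substitute $\J^{(c)}$, which is $+1$ on the
following set $P_c$ and $-1$ elsewhere:
\begin{equation}
  \begin{array}{c|cccccccc}
    c&0&1&2&3&4&5&6&7\\ \hline
    P_c&\emptyset&\{2,3\}&\{1,3\}&\{1,2\}&\{5,6\}&\{4,6\}&\{4,7\}&\{4,5\}
  \end{array}
\end{equation}
The substitutes have two properties. First,
\begin{equation}
  \label{eq:substitute}
  h_a(\J^{(c)})=1\qquad\text{or}\qquad\sign h_a(\J^{(c)})=-\chi_a(c).
\end{equation}
To see this, note that $h_a(\J^{(c)})=1+2\sum_{i\in P_c}\chi_a(i)$. This equals
$1$ unless $P_c=\{i,j\}$ with $\chi_a(i)=\chi_a(j)$, in which case its sign is
$\chi_a(i)$. Now $i,j,c$ are distinct elements of $\{0,1,2,3\}$ or of
$\{4,5,6,7\}$. Since $a\neq0,4$, the function $\chi_a$ takes each value twice on
each of these two sets. Hence $\chi_a(i)=-\chi_a(c)$.

Second, the eight substitutes are affinely independent. The seven pairs form two
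disjoint triangles and one edge to the remaining site $7$, so their indicator
vectors span $\mathbb{R}^7$. There are therefore affine functions $\phi_a$ with
$\phi_a(\J^{(c)})=-\chi_a(c)$ for all $c$.

The eleven functions of the module are
\begin{align}
  F_a&=h_a(\J)-1+\varepsilon\,\bigl(\nu(\W)-1\bigr)+\varepsilon^2\phi_a(\J),\\
  F'_j&=M(\J)+16W_j-8W_{j+1}+8,\qquad j\in\mathbb{Z}_5 .
\end{align}
Recall that $h_a$ is odd and $|M(\J)|\leq7$. For sufficiently small
$\varepsilon>0$ we get
\begin{align}
  \label{eq:signF}
  \sign F_a&=\begin{cases}
    \sign h_a & \text{if $h_a\neq1$ or $\nu(\W)\geq2$,}\\
    \sign\phi_a & \text{if $h_a=1$ and $\nu(\W)=1$,}\\
    -1 & \text{if $h_a=1$ and $\nu(\W)=0$,}
  \end{cases}\\
  \label{eq:signFp}
  \sign F'_j&=\begin{cases}
    +1 & \text{if $W_j=+1$,}\\
    -1 & \text{if $W_j=-1$ and $W_{j+1}=+1$,}\\
    \sign M(\J) & \text{if $W_j=W_{j+1}=-1$.}
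  \end{cases}
\end{align}
In particular, $\sign F_j'=W_j$ whenever $M(\J)<0$. We claim that arbitrary
signs $\btau$ of the $F_a$ and $\brho$ of the $F'_j$ can be realized subject to
eq.~(\ref{eq:six}).

Proof: There are three cases.
\begin{enumerate}
\item $\nu(\brho)\geq2$. Take $\J=\J^-(\btau)$ and $\W=\brho$. The outputs are
  $\btau$ and $\brho$, and at least $4+2$ weights are negative.
\item $\nu(\brho)\leq1$ and $\nu(\J^+(\btau))>\nu(\brho)$. Take
  $\J=\J^+(\btau)$ and $W_{j+1}=-\rho_j$. Then $\nu(\W)=5-\nu(\brho)\geq4$, so
  eq.~(\ref{eq:six}) holds and the $F_a$ give $\btau$. If $\rho_j=+1$, then
  $W_{j+1}=-1$ and $F'_j>0$, because $M(\J)>0$. If $\rho_j=-1$, then $W_{j+1}$
  is the only positive entry of $\W$, and $F_j'<0$.
\item $\nu(\J^+(\btau))\leq\nu(\brho)\leq1$. Now $\btau$ is given by
  eq.~(\ref{eq:difficult}) for some $c$. Take $\J=\J^{(c)}$ and $\W=\brho$. The
  $F_j'$ give $\brho$, because $M(\J)<0$. If $\nu(\brho)=1$, the $F_a$ give
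  $\btau$ by eqs.~(\ref{eq:substitute}) and (\ref{eq:signF}), and at least $5+1$
  weights are negative. If $\nu(\brho)=0$, then $c=0$. All $h_a$ equal $1$, so
  $\sign F_a=-1=\tau_a$, and $7$ weights are negative. \hfill$\square$
\end{enumerate}

Inserting this module into eq.~(\ref{eq:transfer}), we obtain
\begin{equation}
  \label{eq:main}
  \dvc(N)\geq\frac{11}{12}\,N-O(N^{8/9}).
\end{equation}
In the other direction, appendix \ref{sec:saturation} shows that
\begin{equation}
  \label{eq:137}
  \dvc(N)=N\quad\text{if and only if}\quad N\in\{1,3,7\}.
\end{equation}

\subsection{Committee tree}

The bound of ref.~\cite{me} is $\dct(N)\geq\dvc(K)\,\dvc(n)$, which becomes
$\avc^2N$ in a large tree. One factor $\avc$ can be removed by means of a
reference pattern, a device used there for the parity tree. Let
$\bxi^1,\ldots,\bxi^d$ with $d=\dvc(n)$ be shattered by a hidden unit, and let
every unit map $\bxi^1$ to $+1$. For $\mu\geq2$ and $k\leq K$, present
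$\bxi^\mu$ to unit $k$, $\bxi^1$ to half of the other units and $-\bxi^1$ to the
rest. Unit $k$ then decides the vote, so
\begin{equation}
  \label{eq:ct_simple}
  \dct(N)\geq K\,(\dvc(n)-1).
\end{equation}

For large $K$ the other factor disappears too, because the tree can choose
\emph{which} unit stores a given group of outputs. We divide the hidden units
into teams and keep $M=1$ in every unit. Consider a team of $\kappa\geq2$ units,
and put $\delta=\kappa^{-1/3}$ and $G=\lceil(1-\delta)\kappa\rceil$. Let $h$ be
the power of two in $[\kappa,2\kappa)$, and let $s$ be the largest multiple of
$h$ not exceeding $(1-\delta)n-4\kappa-1$. We may assume $s>0$, since otherwise
the estimate (\ref{eq:team}) below is empty. Repeating the rows of a Hadamard
matrix of order $h$, we get mutually orthogonal vectors $\beps^k\in\{\pm1\}^s$,
one for each unit $k$ of the team.

Each unit has $s$ data sites. For every $g\leq G$ it has two pairs of switch
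sites, with weights $(y_g,y_g')$ and $(-y_g,-y_g')$. The remaining sites, at
least $\delta n+1$, are its reservoir.

The team has one pattern for each $g\leq G$ and $i\leq s$. This pattern presents
$\epsilon^k_i\bxi^S$ to unit $k$. Here $S$ consists of data site $i$ and one of
the two pairs belonging to $g$, the first if $\epsilon_i^k=1$ and the second
otherwise. By eq.~(\ref{eq:read}), the output of the unit is
\begin{equation}
  \sign(\epsilon_i^kJ_i+y_g+y_g').
\end{equation}
For each $g$, the unit can thus either transmit $\epsilon_i^kJ_i$ or cast a
constant vote of either sign. The units outside the team receive
$\pm(1,\ldots,1)$, with fixed signs that add up to $0$ or $1$. The patterns of
all teams together are shattered.

Proof: Since $M=1$ in every unit, the teams can be treated separately. Let
$\bsig^g\in\{\pm1\}^s$ be the outputs prescribed for group $g$. By
orthogonality, $\sum_k(\beps^k\cdot\bsig^g)^2\leq s^2$. So fewer than
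$\delta^{-2}=\delta\kappa$ units have $|\beps^k\cdot\bsig^g|>\delta s$. As
$G-1<(1-\delta)\kappa$, we can assign the groups one after the other to distinct
units $k(g)$ with $|\beps^{k(g)}\cdot\bsig^g|\leq\delta s$.

Unit $k(g)$ gets the data weights $J_i=\epsilon_i^{k(g)}\sigma_i^g$ and
transmits for group $g$. The other $\kappa-1$ units cast constant votes on this
group which cancel the votes from outside the team. This is possible because $K$
is odd. Units without a group get data weights with sum zero. In every unit the
switch weights cancel and the sum of the data weights has modulus at most
$\delta n$, so the reservoir can enforce $M=1$. \hfill$\square$

The team therefore contributes at least
\begin{equation}
  \label{eq:team}
  \kappa n\,\bigl(1-2\kappa^{-1/3}-7\kappa/n\bigr)
\end{equation}
patterns. We choose all team sizes between
$\kappa_0=\min(K,\lceil n^{3/4}\rceil)$ and $2\kappa_0$, and find
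\begin{equation}
  \label{eq:ct}
  \dct(N)\geq N\,\bigl(1-O(K^{-1/3}+n^{-1/4})\bigr)
\end{equation}
with an absolute implied constant.

\subsection{Parity tree}

Here the bound of ref.~\cite{me} is $\dpt(N)\geq K(\dvc(n)-1)+1$. For $K\geq2$
one can do better, because one hidden unit can reverse the outputs of another.
This lets the tree decode Knuth's balanced code \cite{knuth}.

Put $r=\lceil\log_2(2n)\rceil$, $T=3r^3$ and $m=n-2T-1$. The number $m$ is even,
and we may assume that it is positive. Appendix \ref{sec:comparator} provides
vectors $\mathbf{u}^0,\ldots,\mathbf{u}^m$ and
$\mathbf{v}^1,\ldots,\mathbf{v}^m$ in $\{\pm1\}^T$ with
\begin{equation}
  \label{eq:compare}
  \mathbf{u}^z\cdot\mathbf{v}^i<0\quad\text{for }i\leq z,\qquad
  \mathbf{u}^z\cdot\mathbf{v}^i>0\quad\text{for }i>z .
\end{equation}
Each unit has $m$ data sites, one site with weight $+1$, and $T$ pairs of sites
that store a number $z$ in the form $(u_j^z,-u_j^z)$, $j\leq T$. Let $R_i$
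contain the first site of pair $j$ if $v_j^i=1$ and the second otherwise. Then
$J(R_i)=\mathbf{u}^z\cdot\mathbf{v}^i$.

For $k\leq K$ and $i\leq m$, pattern $(k,i)$ presents $\bxi^{\{i\}}$ to unit
$k$, $\bxi^{R_i}$ to unit $k+1$ (counted modulo $K$), and $(1,\ldots,1)$ to all
other units. These $Km$ patterns are shattered.

Proof: Let outputs $\sigma_{k,i}$ be given. For each $k$, the function
\begin{equation}
  f(z)=-\sum_{i\leq z}\sigma_{k,i}+\sum_{i>z}\sigma_{k,i}
\end{equation}
takes even values, changes in steps of $\pm2$ and satisfies $f(m)=-f(0)$. So it
has a zero $z_k$. Store $z_k$ in unit $k+1$. Give unit $k$ the data weights
$-\sigma_{k,i}$ for $i\leq z_k$ and $\sigma_{k,i}$ for $i>z_k$. Every unit now
has $M=1$. By eqs.~(\ref{eq:read}) and (\ref{eq:compare}), the outputs of units
$k$ and $k+1$ on pattern $(k,i)$ have the product $\sigma_{k,i}$. All other
units give $+1$. \hfill$\square$

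For every $K\geq2$ we have thus shown
\begin{equation}
  \label{eq:pt}
  \dpt(N)\geq N-K\,\bigl(6\lceil\log_2(2n)\rceil^3+1\bigr).
\end{equation}

\section{Conclusions}
\label{sec:coda}

Although $\dvc(N)$ behaves irregularly for small $N$, the Ising perceptron with
binary patterns has a well defined VC-capacity, and
\begin{equation}
  \frac{11}{12}\leq\avc=\sup_N\frac{\dvc(N)}{N+1}\leq1 .
\end{equation}
This proves the conjecture $\avc>1/2$ of refs.~\cite{mertens,me}. It also places
$\avc$ above the storage capacity. For large $N$ there are sets of $0.916N$
binary patterns on which \emph{every} labelling can be realized, whereas a
\emph{single} random labelling of $0.847N$ Gaussian patterns is unrealizable
with high probability \cite{at}.

For the two-layer networks the counting bound is asymptotically exact:
\begin{equation}
  \begin{aligned}
    \dpt(N)/N&\to1\qquad\text{for $K\geq2$ and $N/K\to\infty$,}\\
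    \dct(N)/N&\to1\qquad\text{for $K\to\infty$ and $N/K\to\infty$.}
  \end{aligned}
\end{equation}
For a committee tree with fixed $K$, eq.~(\ref{eq:ct_simple}) gives
asymptotically at least $11/12$ of a pattern per weight.

We have not determined the exact value of $\avc$, and we have no reason to
believe that $11/12$ is optimal. Equation (\ref{eq:137}) does not exclude
$\avc=1$. By eq.~(\ref{eq:limit}), any value below $\avc$ can be certified by a
single finite module, so the remaining question is whether the rate of a module
can be arbitrarily close to $1$.

\appendix

\section{Registers}
\label{sec:register}

We prove eq.~(\ref{eq:register}). The idea is to spread the $G$ numbers evenly
over many bounded coefficients, as in Kashin's representation \cite{kashin,lv}.
The tools are standard: the BCH construction of four-wise independent signs
\cite{abi}, the fourth moment method \cite{berger}, and rounding at a vertex of
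a polytope, as in discrepancy theory \cite{bf}.

After at most doubling $G$ we may assume $G=2^r\geq2$. Let $g$ run through the
field $\mathrm{GF}(2^r)$, regard $(g,g^3)$ as a vector in $\mathbb{Z}_2^{2r}$,
and put
\begin{equation}
  c_g(a)=(-1)^{a\cdot(g,g^3)},\qquad a\in\mathbb{Z}_2^{2r}.
\end{equation}
These are $G$ rows of a Hadamard matrix of order $G^2$. With
$\langle\cdot\rangle$ the average over $a$, we have
$\langle c_gc_h\rangle=\delta_{gh}$. For four distinct indices,
$\langle c_gc_hc_{g'}c_{h'}\rangle=0$. Otherwise we would have
$g+h=g'+h'\neq0$ and $g^3+h^3=g'^3+h'^3$. Since $g^3+h^3=(g+h)^3+gh(g+h)$, this
gives $gh=g'h'$, and one quadratic polynomial would have four roots.

For $\bgam\in\mathbb{R}^G$, the sum $X=\sum_g\gamma_gc_g$ therefore satisfies
$\langle X^2\rangle=\|\bgam\|_2^2$ and
$\langle X^4\rangle\leq3\|\bgam\|_2^4$. H\"older's inequality
$\langle X^2\rangle^3\leq\langle|X|\rangle^2\langle X^4\rangle$ yields
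\begin{equation}
  \langle|X|\rangle\geq\frac{\|\bgam\|_2}{\sqrt3}
  \geq\frac{\|\bgam\|_1}{\sqrt{3G}} .
\end{equation}
Let $m$ be the smallest multiple of $G^2$ with $m\geq V\sqrt{3G}$. Let $B$ be
the $G\times m$ matrix in which each column $(c_g(a))_g$ is repeated $m/G^2$
times. For $\mathbf{v}\in[-V,V]^G$ and every $\bgam$,
\begin{equation}
  \bgam\cdot\mathbf{v}\leq V\|\bgam\|_1\leq m\langle|X|\rangle
  =\max_{\mathbf{x}\in[-1,1]^m}\bgam\cdot B\mathbf{x}.
\end{equation}
So no hyperplane separates $\mathbf{v}$ from the compact convex set
$B[-1,1]^m$, and the polytope
$\{\mathbf{x}\in[-1,1]^m:B\mathbf{x}=\mathbf{v}\}$ is not empty. At one of its
vertices, at most $G$ coordinates differ from $\pm1$. Rounding these to the
nearest sign gives $\mathbf{y}\in\{\pm1\}^m$ with
$|v_g-(B\mathbf{y})_g|\leq G$ for all $g$. If the $v_g$ are even, so are these
errors, because $m$ is even.

The register has $m$ pairs of sites with weights $(y_j,-y_j)$. The subset $R_g$
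contains the first site of pair $j$ if $B_{gj}=1$ and the second otherwise.
These sites contribute $(B\mathbf{y})_g$. In addition $R_g$ has $G$ sites of its
own, whose sum can be any even number in $[-G,G]$ and corrects the error. The
number of sites is $2m+G^2\leq2V\sqrt{3G}+3G^2$.

\section{Shattered sets of $N$ patterns}
\label{sec:saturation}

We prove eq.~(\ref{eq:137}). The case $N=1$ is trivial, and $N=7$ was treated in
section \ref{sec:examples}. For $N=3$, the three fields $M-2J_\mu$ give the
output $-\J$ if $|M|=1$ and $\J$ if $|M|=3$, which is a bijection.

Conversely, let $N\geq3$ and let the rows of the $N\times N$ matrix $A$ be
shattered. Then $\J\mapsto\bsig=\sign(A\J)$ is a bijection. If $\J$ is uniformly
random, so is $\bsig$. Let $X_u$ denote a sum of $u$ independent random signs.

\paragraph{The inverse map.} We use the argument behind Chow's theorem
\cite{chow}. For every $\J$,
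\begin{equation}
  \sum_\mu|(A\J)_\mu|=\bsig\cdot A\J=\J\cdot A^T\bsig
  \leq\sum_i|(A^T\bsig)_i| .
\end{equation}
Both ends have the average $N\langle|X_N|\rangle$, so equality always holds. The
entries of $A^T\bsig$ are odd, hence nonzero, and we conclude
\begin{equation}
  \label{eq:inverse}
  \J=\sign(A^T\bsig).
\end{equation}

\paragraph{Overlaps.} Let columns $i$ and $j$ of $A$ agree in $u$ places and
differ in $v=N-u$ places. After reversing one of them we may assume $u>v$. The
event $J_i=J_j$ has probability $1/2$. By eq.~(\ref{eq:inverse}), this
probability equals $\pi(u,v)=P(|X_u|>|X_v'|)$, where $X_v'$ is an independent
sum of $v$ signs. Since $\pi(u,0)=1$, we have $v\geq1$.

For $u=v+1$, compare $|X_v|$ with $|X_v'|$ before the last sign is added. If
they differ, they differ by at least $2$, so the last sign is irrelevant, and
both orders are equally likely. If they are equal and nonzero, the last sign
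decides fairly. If both vanish, the longer sum wins. Thus
\begin{equation}
  \pi(v+1,v)=\tfrac12+\tfrac12P(X_v=0)^2 .
\end{equation}
Moreover $\pi(u+2,v)>\pi(u,v)$. Indeed, for each possible value $b$ of $|X_v'|$,
\begin{equation}
  P(X_{u+2}>b)-P(X_u>b)=\tfrac14\bigl[P(X_u=b-1)-P(X_u=b+1)\bigr],
\end{equation}
which is zero for $b=0$ and positive for $1\leq b\leq u$. So $\pi(u,v)=1/2$
forces $u=v+1$ with $v$ odd. It follows that $N\equiv3\bmod4$ and that any two
columns have overlap $\pm1$.

\paragraph{A Hadamard matrix.} Reverse columns so that the first has overlap
$-1$ with all others. For any three columns, each row contributes $3$ or $-1$ to
the sum of the three overlaps. This sum is therefore $\equiv-N\equiv1\bmod4$,
and so all overlaps are $-1$. With $\one=(1,\ldots,1)$ we get $A^TA\one=\one$
and $\|A\one\|_2^2=N$. The entries of $A\one$ are odd, so they are $\pm1$.
Reversing rows, we achieve $A\one=-\one$, and then also $A^T\one=-\one$. These
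reversals preserve shattering, so eq.~(\ref{eq:inverse}) remains valid.

Add to $A$ a row $0$ and a column $0$ with all entries $+1$. The columns
$\cc_0,\ldots,\cc_N$ of the new matrix are orthogonal, and
$\sum_k\cc_k=(N+1,0,\ldots,0)$. For $I\subset\{1,\ldots,N\}$ put
\begin{equation}
  \mathbf{g}_I=\sign\Bigl(\cc_0+2\sum_{i\in I}\cc_i\Bigr).
\end{equation}
If $\J$ is $+1$ exactly on $I$, its output $\bsig$ satisfies
$\mathbf{g}_I=(1,\bsig)$. Hence $(A^T\bsig)_k=\mathbf{g}_I\cdot\cc_k-1$, and
eq.~(\ref{eq:inverse}) implies
\begin{equation}
  \label{eq:negative}
  \mathbf{g}_I\cdot\cc_k\leq0\qquad\text{for }k\notin I\cup\{0\}.
\end{equation}

\paragraph{The columns form a group.} For $I=\{i,j\}$ we have
$\mathbf{g}_I=\frac12(\cc_0+\cc_i+\cc_j-\cc_i\cc_j)$, with the product taken
entry by entry. The numbers $T_k=(\cc_i\cc_j)\cdot\cc_k$ vanish for $k=0,i,j$,
and they are nonnegative for all other $k$ by eq.~(\ref{eq:negative}). Their sum
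is $N+1$, and by orthogonality the sum of their squares is $(N+1)^2$. So one
$T_k$ equals $N+1$, which means $\cc_i\cc_j=\cc_k$. The columns thus form a
group $\mathbb{Z}_2^r$, and $N+1=2^r$.

Suppose $r\geq4$. Let $I$ consist of four independent elements of this group,
and let $\cc_k$ be their product, so that $k\notin I\cup\{0\}$. Every nonempty
product of the four columns is orthogonal to $\cc_0$. Hence each of their $16$
sign combinations occurs in $(N+1)/16$ rows. The entry of $\mathbf{g}_I$ is $+1$
exactly when at most two of the four signs are negative. Sorting the rows by the
number of negative signs, we find
\begin{equation}
  \mathbf{g}_I\cdot\cc_k=\frac{N+1}{16}\,(1-4+6+4-1)>0,
\end{equation}
which contradicts eq.~(\ref{eq:negative}). Therefore $r\leq3$, and $N$ is $3$ or
$7$.

\section{Comparators}
\label{sec:comparator}

Forster et al.\ \cite{forster} showed that the comparison of two numbers up to
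$n$ can be represented by real half spaces with a margin of order $1/\log n$.
Equation (\ref{eq:compare}) is a binary version of this fact, which we derive by
random sampling.

We have $i>z$ exactly if $a=2i$ exceeds $b=2z+1$. These numbers are distinct and
smaller than $2^r$. Write their binary digits as signs $a_j,b_j=\pm1$, the most
significant first, and let $a_{<j}$ be the string of digits before position $j$.
Choose independently a uniform position $j\in\{1,\ldots,r\}$, a random sign
$\psi(\omega)$ for every string $\omega$, and a fair coin. According to the
coin, set either
\begin{equation}
  u^z=\psi(b_{<j}),\quad v^i=\psi(a_{<j})\,a_j
  \qquad\text{or}\qquad
  u^z=-\psi(b_{<j})\,b_j,\quad v^i=\psi(a_{<j})
\end{equation}
for all $z$ and $i$. For fixed $j$, the mean of $u^zv^i$ is $(a_j-b_j)/2$ if
$a_{<j}=b_{<j}$, and zero otherwise. Only the first position where $a$ and $b$
differ contributes, so
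\begin{equation}
  \langle u^zv^i\rangle=\frac1r\,\sign(a-b).
\end{equation}
Let the $T=3r^3$ components of the vectors $\mathbf{u}^z$ and $\mathbf{v}^i$
come from independent repetitions of this experiment. By Hoeffding's inequality
\cite{hoeffding}, a sum of $T$ independent signs with mean $1/r$ is nonpositive
with probability at most $e^{-T/(2r^2)}=e^{-3r/2}<n^{-2}$. There are fewer than
$n^2$ pairs $(z,i)$, so some outcome satisfies all the inequalities
(\ref{eq:compare}).

\end{document}
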